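\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}
\title{Asymptotically optimal rearrangeable networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D40; Secondary 68R10, 94C15, 20B30}

\begin{abstract}
A network of switches on $n$ wires is \emph{rearrangeable} if its switches can be set so as to produce every permutation of the wires. A $k\times k$ switch has $k!$ settings, so at least $\log n!/\log k!$ such switches are needed. The classical networks of Bene\v{s} meet this bound asymptotically only when $k=2$. We show that the bound is asymptotically attained for every fixed $k\ge2$. It follows that there are $n$-connectors with $(9+o(1))n\log_6 n$ edges, which improves the leading constant in the bound $(6+o(1))n\log_3 n$ obtained by Bene\v{s} in 1964. The new constant is best possible among connectors without idle vertices.
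\end{abstract}

\maketitle

\section{Introduction}
One of the oldest questions in the theory of switching networks asks how much hardware is needed to connect $n$ inputs to $n$ outputs in every possible way. Shannon~\cite{shannon} observed in 1950 that such a network must have at least $n!$ states. The recursive construction of Bene\v{s}~\cite{benes,benesbook}, which builds on work of Clos, Slepian and Duguid, shows that this observation gives the right order of magnitude. For networks of $2\times2$ switches it even gives the right constant, and Waksman~\cite{waksman} brought the two bounds to within $O(n)$ of each other; see~\cite{survey} for a survey.

For larger switches, the two bounds have remained a constant factor apart. The same is true of the most commonly studied measure of cost, the number of crosspoints, for which $2\times 2$ switches are not the most economical ones. Our main contribution is to close the first of these gaps, and to narrow the second.

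Let us give the definitions. For $B\subset[n]=\{1,\dots,n\}$, let $S_B$ be the subgroup of the symmetric group $S_n$ that fixes every point outside $B$. When $|B|=k$, we call $S_B$ a \emph{$k\times k$ switch} on the wires in $B$. A \emph{network} is a sequence of switches $S_{B_1},\dots,S_{B_N}$, and it is \emph{rearrangeable} if
\[ S_{B_N}\cdots S_{B_2}S_{B_1}=S_n. \]
We write $N_k(n)$ for the least number of switches in a rearrangeable network of $k\times k$ switches. Counting settings gives $N_k(n)\ge\log n!/\log k!$. When $n$ is a power of $k$, the Bene\v{s} network has $(2\log_k n-1)n/k$ switches. This is asymptotically $2\log k!/(k\log k)$ times the lower bound, a factor which equals $1$ for $k=2$, is about $1.09$ for $k=3$, and tends to $2$ as $k$ grows. Our main result shows that the counting bound is the truth.

\begin{theorem}\label{mainthm}
There is an absolute constant $C$ such that, for all integers $n$ and $k$ with $2\le k\le n^{1/10}$, we have
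\[ \frac{\log n!}{\log k!}\le N_k(n)\le\frac{\log n!}{\log k!}+C\,\frac{n}{k}\log\log n. \]
In particular, $N_k(n)=(1+o(1))\log n!/\log k!$ for every fixed $k$, and indeed whenever $\log k=o(\log n/\log\log n)$.
\end{theorem}

Crosspoints are counted in the following model. An \emph{$n$-connector} is an acyclic directed graph with $n$ distinguished sources (the inputs) and $n$ further distinguished sinks (the outputs) such that, for every $\pi\in S_n$, there are vertex-disjoint directed paths joining the $i$-th input to the $\pi(i)$-th output for all $i\in[n]$. We say that a connector has \emph{no idle vertices} if these paths can always be chosen to cover the vertex set.

The Bene\v{s} network with $3\times3$ switches gives connectors with $(6+o(1))n\log_3n$ edges, which is about $5.46\,n\log n$; see~\cite{benes,pip78}. To our knowledge, the leading constant in this bound has not been improved since. In the other direction, Pippenger~\cite{pip80} showed that every $n$-connector has at least $6n\log_6n-O(n)$ edges, which is about $3.35\,n\log n$. Theorem~\ref{mainthm} lowers the constant in the upper bound to $9/\log6\approx5.02$.

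\begin{theorem}\label{connector}
There are $n$-connectors with $9n\log_6n+O(n\log\log n)$ edges and no idle vertices. Every $n$-connector with no idle vertices has at least $9n\log_6n-O(n)$ edges.
\end{theorem}

Two other lines of work are close to ours. Pippenger and Yao~\cite{pipyao} used random graphs to improve on recursive constructions for connectors of bounded depth; their bounds are tight up to logarithmic factors. In group theory, Liebeck, Nikolov and Shalev~\cite{lns} conjectured that a non-abelian finite simple group $G$ is a product of $O(\log|G|/\log|H|)$ conjugates of any non-trivial subgroup $H$, and this was proved by Gill, Lifshitz, Pyber and Szab\'o~\cite{glps} together with Lifshitz~\cite{lifshitz}. Theorem~\ref{mainthm} is a statement of the same kind for the subgroup $S_k$ of $S_n$, with the optimal constant $1+o(1)$.

We follow the strategy with which Narayanan and Schacht~\cite{ns} showed that the first moment locates the sharp threshold for nonlinear Hamiltonian cycles in random hypergraphs. They estimate a second moment modulo symmetries, obtaining only a constant probability of success. They then use Friedgut's theorem~\cite{friedgut} to reduce the remaining task to showing that local modifications are cheap to supply. Here, we wire the switches at random and estimate a second moment modulo conjugation. The main difficulty is that this estimate must lose almost nothing in each of $\Theta(\log n/\log k)$ layers of switches, and even then it only shows that an $\eu^{-o(n)}$ fraction of all permutations is realised. That is too little for Friedgut's theorem, so we use concentration of measure in its place, as Frieze~\cite{frieze} did for the independence number of random graphs. The local modifications are then permutations of small support, and we supply all of them with $O(n)$ switches.

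Section~\ref{prelim} lists the standard facts that we use. Both theorems are proved in Section~\ref{proof}, and Section~\ref{conc} describes what remains open.

\section{Preliminaries}\label{prelim}
Permutations are composed from right to left, and logarithms without a base are natural. For $A\subset S_n$, let $\cost_k(A)$ be the least $N$ such that $A$ is contained in a product of $N$ switches of size $k\times k$. Thus $N_k(n)=\cost_k(S_n)$, and
\[ \cost_k(AA')\le\cost_k(A)+\cost_k(A') \]
for all $A,A'\subset S_n$. Any $\lfloor k/2\rfloor$ consecutive $2\times2$ switches involve at most $k$ wires, so their product lies in a single $k\times k$ switch. Since $\lfloor k/2\rfloor\ge k/3$, it follows that
\begin{equation}\label{pack}
\cost_k(A)\le\frac{3}{k}\cost_2(A)+1.
\end{equation}

We use the Bene\v{s} network~\cite{benesbook} in the following form.

\begin{proposition}\label{benes}
If $|B|$ is a power of two, then $\cost_2(S_B)\le|B|\log_2|B|$. \qed
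\end{proposition}

Our second moment estimate is applied through the Paley--Zygmund inequality.

\begin{proposition}\label{pz}
A non-negative random variable $X$ with $0<\E[X^2]<\infty$ satisfies $\Prob(X>0)\ge\E[X]^2/\E[X^2]$. \qed
\end{proposition}

Let $d(\sigma,\pi)=|\{i:\sigma(i)\ne\pi(i)\}|$ be the Hamming distance on $S_n$. The next inequality is due to Maurey~\cite{maurey}. In the form below, it is Azuma's inequality for the martingale that exposes $\pi(1),\dots,\pi(n)$ in turn, whose differences are at most $2$ in absolute value.

\begin{proposition}\label{maurey}
Suppose that $f\colon S_n\to\mathbb R$ satisfies $|f(\sigma)-f(\pi)|\le d(\sigma,\pi)$ for all $\sigma$ and $\pi$. For uniformly random $\pi\in S_n$ and $t\ge0$, each of the events $f(\pi)\ge\E[f]+t$ and $f(\pi)\le\E[f]-t$ has probability at most $\exp(-t^2/(8n))$. \qed
\end{proposition}

A uniformly random permutation can be built by inserting the points $1,2,\dots$ into its cycles one at a time, which gives the following well-known fact.

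\begin{proposition}\label{crp}
For a uniformly random element of $S_k$, the $k$ events `$i$ is the least point of its cycle', with $i\in[k]$, are independent, and the $i$-th has probability $1/i$. \qed
\end{proposition}

Lastly, the lower bound in Theorem~\ref{connector} uses Bregman's theorem~\cite{bregman}.

\begin{proposition}\label{bregman}
If the vertices on one side of a bipartite graph have positive degrees $d_1,\dots,d_q$, then the graph has at most $\prod_{i}(d_i!)^{1/d_i}$ perfect matchings. \qed
\end{proposition}

\section{Proof of the main result}\label{proof}
Throughout this section, $n$ is larger than a suitable absolute constant, and all implicit constants are absolute. In particular, our estimates are uniform in $k$.

We first analyse a random network. Until the end of the proof of Lemma~\ref{variance}, we assume that $k$ divides $n$ and that $2\le k\le n^{1/8}$. A \emph{layer} is a subgroup of $S_n$ of the form $S_{B_1}\times\dots\times S_{B_{n/k}}$, where $B_1,\dots,B_{n/k}$ is a partition of $[n]$ into $k$-sets. It consists of $n/k$ switches and has order $h=(k!)^{n/k}$. A \emph{random layer} is one whose partition is chosen uniformly at random. Put
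\[ T_1=\left\lceil\frac{k\log n}{2\log k!}\right\rceil,\qquad T_2=\lceil30\log\log n\rceil,\qquad T=T_1+T_2. \]
Since $k!\ge2^{k/2}$, we have $T=O(\log n)$.

Let $H_1,\dots,H_{2T}$ be independent random layers, and let $\pi$ be a uniformly random permutation independent of them. We study the number $X$ of sequences $(\gamma_1,\dots,\gamma_{2T})\in H_1\times\dots\times H_{2T}$ with $\gamma_{2T}\cdots\gamma_1=\pi$. Each sequence has product $\pi$ with probability $1/n!$, so
\begin{equation}\label{first}
\E[X]=h^{2T}/n!.
\end{equation}
Thus $2T$ is only $O(\log\log n)$ more than the number of layers at which the first moment reaches $1$. The heart of the proof is the following estimate.

\begin{lemma}\label{variance}
We have $\E[X^2]\le\exp(4n/\log^6n)\,\E[X]^2$.
\end{lemma}

\begin{proof}
Let $Q$ be the law of a uniformly random element of a random layer, and note that $Q$ is invariant under conjugation. Let $\xi_1,\xi_2,\dots$ be independent with law $Q$, and set $\sigma_t=\xi_t\cdots\xi_1$, with $\sigma_0=\id$. We write $\cyc(\sigma)$ for the number of cycles of $\sigma$, including fixed points.

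Our first step is to pass from pairs of settings to conjugacy classes.

\begin{claim}\label{classes}
We have $\E[X^2]/\E[X]^2\le\E\big[n^{\cyc(\sigma_T)/2}\big]^2$.
\end{claim}
\begin{proof}
Given the layers, choose $\gamma_t,\gamma_t'\in H_t$ uniformly and independently for every $t$, and let $\rho_t=(\gamma_t\cdots\gamma_1)(\gamma'_t\cdots\gamma'_1)^{-1}$, with $\rho_0=\id$. Two sequences both have product $\pi$ with probability $1/n!$ if their products agree, and with probability $0$ otherwise. Hence $\E[X^2]=h^{4T}\Prob(\rho_{2T}=\id)/n!$, and by~\eqref{first},
\[ \E[X^2]/\E[X]^2=n!\,\Prob(\rho_{2T}=\id). \]

The permutation $\rho_t=\gamma_t\rho_{t-1}(\gamma_t')^{-1}$ is conjugate to $(\gamma_t')^{-1}\gamma_t\rho_{t-1}$. Here $(\gamma_t')^{-1}\gamma_t$ has law $Q$ and is independent of $\rho_{t-1}$. Moreover, for $\xi$ with law $Q$, the law of the conjugacy class of $\xi\sigma$ depends only on the class of $\sigma$. By induction, the classes of $\rho_t$ and $\sigma_t$ have the same law, so $\Prob(\rho_{2T}=\id)=\Prob(\sigma_{2T}=\id)$.

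For a conjugacy class $K$, let $p_K=\Prob(\sigma_T\in K)$. The law of $\sigma_T$ is constant on classes, every permutation is conjugate to its inverse, and $\sigma_{2T}$ is a product of two independent copies of $\sigma_T$. Therefore
\[ \Prob(\sigma_{2T}=\id)=\sum_K\frac{p_K^2}{|K|}. \]
If the members of $K$ have $m_j$ cycles of length $j$ for each $j$, and $\cyc(K)$ cycles in all, then
\[ \frac{n!}{|K|}=\prod_jj^{m_j}m_j!\le\prod_{j:\,m_j>0}(jm_j)^{m_j}\le n^{\cyc(K)}. \]
The ratio in the claim is thus at most $\sum_Kp_K^2n^{\cyc(K)}\le\big(\sum_Kp_Kn^{\cyc(K)/2}\big)^2$.
\end{proof}

A switch easily splits a long cycle, so the number of cycles is awkward to follow directly. We replace it by a count that ignores long cycles. Let $\ell=n^{1/4}$, let $\varphi(x)=\max\{0,1-x/\ell\}$, and define
\[ \Phi(\sigma)=\sum_{C}\varphi(|C|), \]
where $C$ runs over the cycles of $\sigma$. As $1\le\varphi(x)+x/\ell$, we have
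\begin{equation}\label{cycphi}
\cyc(\sigma)\le\Phi(\sigma)+n/\ell.
\end{equation}
We shall see that one layer essentially replaces the base $w\ge1$ of an exponential moment of $\Phi$ by
\[ \psi(w)=\prod_{i=1}^k\Big(1+\frac{w-1}{i}\Big)^{1/k}. \]
Note that $1\le\psi(w)\le w$.

We begin with a single switch. For $B\subset[n]$, let $\Phi_B(\sigma)$ be the sum of $\varphi(|C|)$ over the cycles $C$ of $\sigma$ that meet $B$. Given distinct points $y_1,\dots,y_k$, call $y_j$ \emph{close} (with respect to $\sigma$) if $y_j=\sigma^s(y_i)$ for some $i<j$ and some integer $s$ with $|s|<\ell$.

\begin{claim}\label{switch}
Let $\sigma\in S_n$, let $B=\{y_1,\dots,y_k\}$, and suppose that exactly $r$ of the points $y_j$ are close. If $\gamma$ is uniformly random in $S_B$, then $\sigma$ and $\gamma\sigma$ have the same cycles disjoint from $B$, and for all $w\ge1$,
\[ \E\big[w^{\Phi_B(\gamma\sigma)}\big]\le\psi(w)^{\Phi_B(\sigma)+r}. \]
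\end{claim}
\begin{proof}
The first assertion is clear. For $x\in B$, let $l(x)$ be the least positive integer with $\sigma^{l(x)}(x)\in B$, and put $\bar\sigma(x)=\sigma^{l(x)}(x)$, so that $\bar\sigma$ permutes $B$. The cycles of $\sigma$ meeting $B$ are divided into the $k$ \emph{arcs} $x,\sigma(x),\dots,\sigma^{l(x)-1}(x)$, with $x\in B$.

We first check that
\begin{equation}\label{arcs}
\sum_{x\in B}\varphi(l(x))\le\Phi_B(\sigma)+r.
\end{equation}
Add the points $y_1,\dots,y_k$ one at a time. If $y_j$ is the first point on its cycle $C$, then it creates one arc, and this adds $\varphi(|C|)$ to the sum over arcs. Otherwise, $y_j$ divides an arc into two arcs, of lengths $p$ and $q$ say, and the sum increases by $\varphi(p)+\varphi(q)-\varphi(p+q)$. If $y_j$ is not close, then $p,q\ge\ell$ and the increase is $0$. In any case the increase is at most $1$. This is obvious if $\max\{p,q\}\ge\ell$, and otherwise
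\[ \varphi(p)+\varphi(q)=2-(p+q)/\ell\le1+\varphi(p+q). \]
This proves~\eqref{arcs}.

Starting from $x\in B$, the permutation $\gamma\sigma$ runs along the arc of $x$ and then moves to $\gamma\bar\sigma(x)$. Its cycles meeting $B$ therefore correspond to the cycles $D$ of $\gamma\bar\sigma$ on $B$, and the one corresponding to $D$ has length $\sum_{x\in D}l(x)$. Relabel the points of $B$ as $x_1,\dots,x_k$ in such a way that the numbers $a_i=\varphi(l(x_i))$ satisfy $0\le a_1\le\dots\le a_k\le1$. Since $\varphi$ is non-increasing, $\Phi_B(\gamma\sigma)$ is at most the sum of $a_i$ over those $i$ for which $x_i$ has the least index in its cycle of $\gamma\bar\sigma$. Now $\gamma\bar\sigma$ is a uniformly random permutation of $B$, so Proposition~\ref{crp} gives
\[ \E\big[w^{\Phi_B(\gamma\sigma)}\big]\le\prod_{i=1}^k\Big(1+\frac{w^{a_i}-1}{i}\Big)\le\prod_{i=1}^k\Big(1+\frac{w-1}{i}\Big)^{a_i}. \]
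The second step is Jensen's inequality $\E[Y^a]\le\E[Y]^a$ for $0\le a\le1$, where $Y$ equals $w$ with probability $1/i$ and equals $1$ otherwise.

The numbers $b_i=\log(1+(w-1)/i)$ are non-increasing, while the $a_i$ are non-decreasing. By Chebyshev's sum inequality,
\[ \sum_{i=1}^ka_ib_i\le\frac1k\sum_{i=1}^kb_i\sum_{i=1}^ka_i=\log\psi(w)\sum_{i=1}^ka_i. \]
The claim now follows from~\eqref{arcs}, since $\psi(w)\ge1$.
\end{proof}

Next, we combine the switches of one layer.

\begin{claim}\label{layer}
If $\xi$ has law $Q$, then for all $\sigma\in S_n$ and $1\le w\le\sqrt n$,
\[ \E\big[w^{\Phi(\xi\sigma)}\big]\le\exp(n^{9/10})\,\psi(w)^{\Phi(\sigma)}. \]
\end{claim}
\begin{proof}
We generate $\xi$ in $n/k$ rounds. In round $b$, we draw $k$ points one at a time, each uniformly from the points not yet drawn in any round. We call the set of these points $B_b$, and we choose $\gamma_b\in S_{B_b}$ uniformly at random. Let $\tau_0=\sigma$ and $\tau_b=\gamma_b\tau_{b-1}$, so that $\tau_{n/k}$ has the law of $\xi\sigma$.

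Call a cycle of $\tau_b$ \emph{untouched} if it is disjoint from $B_1\cup\dots\cup B_b$, and \emph{touched} otherwise. Set
\[ M_b=\prod_{C\text{ untouched}}\psi(w)^{\varphi(|C|)}\prod_{C\text{ touched}}w^{\varphi(|C|)}, \]
where $C$ runs over the cycles of $\tau_b$. Then $M_0=\psi(w)^{\Phi(\sigma)}$ and $M_{n/k}=w^{\Phi(\tau_{n/k})}$.

Condition on the first $b-1$ rounds and on the points drawn in round $b$, and let $r$ be the number of these points that are close with respect to $\tau_{b-1}$. The cycles disjoint from $B_b$ contribute equally to $M_{b-1}$ and $M_b$. The other cycles of $\tau_{b-1}$ contribute at least $\psi(w)^{\Phi_{B_b}(\tau_{b-1})}$ to $M_{b-1}$, because $w\ge\psi(w)$. The other cycles of $\tau_b$ contribute exactly $w^{\Phi_{B_b}(\tau_b)}$ to $M_b$. By Claim~\ref{switch}, the conditional expectation of $M_b$ is at most $\psi(w)^rM_{b-1}\le w^rM_{b-1}$.

We now average over the points drawn in round $b$. Given the earlier points of this round, at most $2k\ell$ choices of the next point are close. A point drawn from $u$ remaining points is therefore close with conditional probability at most $2k\ell/u$. Hence the expectation of $M_b$ given the first $b-1$ rounds is at most $M_{b-1}\prod_u(1+2k\ell w/u)$, where $u$ runs over the $k$ values that occur in round $b$. Over all rounds, $u$ takes each value in $[n]$ once, and so
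\[ \E[M_{n/k}]\le M_0\prod_{u=1}^n\Big(1+\frac{2k\ell w}{u}\Big)\le M_0\exp\big(2k\ell w(1+\log n)\big). \]
As $k\ell w\le n^{7/8}$, the claim follows.
\end{proof}

It remains to iterate. Let $w_0=\sqrt n$ and $w_{t+1}=\psi(w_t)$, so that $1\le w_t\le\sqrt n$ for all $t$. For $0\le t<T$, Claim~\ref{layer} gives
\[ \E\big[w_t^{\Phi(\sigma_{T-t})}\big]\le\exp(n^{9/10})\,\E\big[w_{t+1}^{\Phi(\sigma_{T-t-1})}\big]. \]
Using~\eqref{cycphi} and $\Phi(\id)\le n$, we obtain
\begin{equation}\label{iterated}
\E\big[n^{\cyc(\sigma_T)/2}\big]\le\exp\big(n^{3/4}\log n+Tn^{9/10}\big)\,w_T^{\,n}.
\end{equation}

To bound $w_T$, put $\kappa=(k!)^{-1/k}$, and note that $\kappa\le2^{-1/2}$ and $k\kappa\le\eu$. We have
\[ \psi(w)=\kappa\prod_{i=1}^k(w+i-1)^{1/k}\le\kappa(w+k). \]
Since $\kappa^{T_1}\le n^{-1/2}$ by the choice of $T_1$, it follows that
\[ w_{T_1}\le\kappa^{T_1}\sqrt n+\frac{k\kappa}{1-\kappa}\le11. \]
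The inequality of arithmetic and geometric means also gives
\[ \psi(w)-1\le\frac{w-1}{k}\sum_{i=1}^k\frac1i\le\frac34(w-1). \]
Consequently $w_T-1\le10\,(3/4)^{T_2}\le1/\log^6n$. As $T=O(\log n)$, the right-hand side of~\eqref{iterated} is at most $\exp(2n/\log^6n)$, and the lemma follows from Claim~\ref{classes}.
\end{proof}

We turn to the local modifications, and no longer assume that $k$ divides $n$. Let $m=\lfloor n/\log^2n\rfloor$, and let $\mathcal D$ be the set of permutations in $S_n$ that move at most $m$ points. The proof of the next lemma uses a random concentrator in the manner of Pinsker~\cite{pinsker}.

\begin{lemma}\label{local}
We have $\cost_2(\mathcal D)=O(n)$.
\end{lemma}
\begin{proof}
Let $q$ be a power of two with $n/\log n\le q<2n/\log n$. Fix disjoint $q$-sets $R_1,R_2\subset[n]$, and put $R=R_1\cup R_2$ and $V=[n]\setminus R$.

Join each point of $V$ to four points of $R_2$, chosen uniformly and independently. The probability that, for some $1\le j\le m$, some $j$ points of $V$ have all their neighbours in a $j$-subset of $R_2$ is at most
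\[ \sum_{j=1}^m\binom nj\binom qj\Big(\frac jq\Big)^{4j}\le\sum_{j=1}^m\Big(\frac{\eu^2nj^2}{q^3}\Big)^j\le\sum_{j\ge1}\Big(\frac{\eu^2}{\log n}\Big)^j<1. \]
By Hall's theorem, there is thus a bipartite graph between $V$ and $R_2$, with at most $4n$ edges, in which every set of at most $m$ points of $V$ can be matched into $R_2$. Let $W$ be the product, in any fixed order, of the $2\times2$ switches on the edges of this graph.

Now let $\delta\in\mathcal D$, and let $Z$ be the set of points that it moves. As $m\le q$, there is some $\beta\in S_R$ with $\beta(Z\cap R)\subset R_1$. Choose a matching of $Z\cap V$ into $R_2$, and let $\eta$ be the product of the transpositions on its edges. Then $\eta\in W$, $\eta=\eta^{-1}$, and $\eta$ fixes $R_1$ pointwise. It follows that $\eta\beta(Z)\subset R$, so the conjugate $(\eta\beta)\delta(\eta\beta)^{-1}$ lies in $S_R$. Therefore
\[ \mathcal D\subset S_R\,W\,S_R\,W\,S_R, \]
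and Proposition~\ref{benes} gives $\cost_2(\mathcal D)\le8n+6q\log_2(2q)=O(n)$.
\end{proof}

We can now prove our two theorems.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The lower bound holds because a product of $N$ switches has at most $(k!)^N$ elements. For the upper bound, we may assume that $n$ is large, by adjusting $C$. We enlarge the set of realised permutations in three stages.

First, let $n'=k\lfloor n/k\rfloor$, so that $k\le(n')^{1/8}$, and consider the random network above on $n'$ wires. The event $X>0$ says that $\pi\in H_{2T}\cdots H_1$. By Lemma~\ref{variance} and Proposition~\ref{pz}, there is a choice of layers whose product $A$ contains at least an $\exp(-4n'/\log^6n')$ fraction of $S_{n'}$. We regard $A$ as a subset of $S_n$. Since $n!\le n^k\cdot n'!$, we have
\begin{equation}\label{dense}
|A|\ge\exp(-5n/\log^6n)\,n!.
\end{equation}
Using $n\log n\le\log n!+n$ and $\log k!\ge(k/2)\log2$, we also have
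\begin{equation}\label{costA}
\cost_k(A)\le\frac{2Tn'}{k}\le\frac{\log n!}{\log k!}+O\Big(\frac nk\log\log n\Big).
\end{equation}

Second, let $f(\pi)=\min_{\alpha\in A}d(\pi,\alpha)$, and let $\pi$ be uniformly random in $S_n$. By Proposition~\ref{maurey}, we have $\Prob(f(\pi)=0)\le\exp(-\E[f]^2/(8n))$. Comparing this with~\eqref{dense} shows that $\E[f]\le\sqrt{40}\,n/\log^3n=o(m)$. A second application of Proposition~\ref{maurey} then gives
\[ \Prob(f(\pi)>m)\le\exp\big(-n/(9\log^4n)\big). \]
If $d(\pi,\alpha)\le m$, then $\alpha^{-1}\pi\in\mathcal D$. Hence the set $U_0=A\mathcal D$ misses at most an $\exp(-n/(9\log^4n))$ fraction of $S_n$.

Third, we catch the remaining permutations by the doubling argument of Erd\H{o}s and R\'enyi~\cite{er}; see also Babai and Erd\H{o}s~\cite{be}. Suppose that $U_i$ misses a fraction $\theta$ of $S_n$, and let $g\in S_n$ be uniformly random. Each $x\notin U_i$ also lies outside $U_ig$ with probability $\theta$. So there is some $g_i$ for which $U_{i+1}=U_i\{\id,g_i\}$ misses a fraction at most $\theta^2$. Let $s=\lceil\log_2(9\log^5n)\rceil=O(\log\log n)$. Then $U_s$ misses a fraction at most $\exp(-n\log n)<1/n!$, which means that
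\[ S_n=A\,\mathcal D\,\{\id,g_0\}\cdots\{\id,g_{s-1}\}. \]

Each $g_i$ is a product of fewer than $n$ transpositions, so $\cost_2(\{\id,g_i\})<n$. By Lemma~\ref{local}, the factors after $A$ can therefore be realised together by $O(n\log\log n)$ switches of size $2\times2$. The theorem follows from~\eqref{pack} and~\eqref{costA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{connector}]
Take a rearrangeable network of $N_3(n)$ switches of size $3\times3$, and cut each wire at every switch through which it passes. The resulting segments are the vertices of our graph, and the first and last segments of the wires are its inputs and outputs. For each switch, join each of the three segments entering it to each of the three segments leaving it. Every setting of the switches gives $n$ disjoint paths that cover all the segments, so this graph is an $n$-connector with no idle vertices. By Theorem~\ref{mainthm}, it has $9N_3(n)=9n\log_6n+O(n\log\log n)$ edges.

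For the lower bound we use Bregman's theorem, as Pippenger~\cite{pip80} does. Consider an $n$-connector with $M$ edges and no idle vertices. Form the bipartite graph whose sides are a copy of the non-outputs and a copy of the non-inputs, joining $u$ to $v$ whenever there is an edge from $u$ to $v$. A system of paths covering all the vertices gives a perfect matching of this graph, and the matching determines the permutation. So there are at least $n!$ perfect matchings.

On the other hand, $(d!)^{1/d}\le6^{d/9}$ for every positive integer $d$. One checks this directly for $d\le6$; there is equality for $d=3$, and the case $d=4$ reads $24^9<6^{16}$. For $d\ge7$, we have
\[ \frac{\log d!}{d^2}\le\frac{\log((d+1)/2)}{d}\le\frac{\log4}{7}<\frac{\log6}{9}. \]
Proposition~\ref{bregman} now gives $n!\le6^{M/9}$, whence $M\ge9\log_6n!=9n\log_6n-O(n)$.
\end{proof}

\section{Conclusion}\label{conc}
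We end with two problems that our argument does not settle.

The first concerns depth. All but $O((n/k)\log\log n)$ of our switches lie in about $k\log n/\log k!$ random layers, but the network in Lemma~\ref{local} adds a further logarithmic number of stages. We expect that the random layers suffice by themselves, so that the counting bound is the sharp threshold for a random network to be rearrangeable.

\begin{conjecture}\label{random}
Fix $k\ge2$ and $\eps>0$, and let $H_1,\dots,H_L$ be independent random layers, where $L\ge(1+\eps)k\log n/\log k!$. Then $\Prob(H_L\cdots H_1=S_n)\to1$ as $n\to\infty$ through the multiples of $k$.
\end{conjecture}

The second concerns connectors in general. The upper bound in Theorem~\ref{connector} applies to them, but the lower bound does not, and we do not know whether idle vertices can lower the leading constant.

\begin{problem}\label{general}
Does every $n$-connector have at least $(9-o(1))n\log_6n$ edges?
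\end{problem}

\end{document}
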